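\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\tO}{\widetilde O}

\title{Truncated barriers and particle systems for the supercooled Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brownian particles start from a Poisson point process on the half line and are absorbed by a barrier, which advances by a fixed step for each of them. Blore, Flynn and Hambly proved that every scaling limit of this system is a physical solution of the supercooled Stefan problem, with possibly non-integrable initial data. We give a short proof of their theorem. It rests on one inequality: the barrier, cut off at any height, still absorbs enough particles to account for its own growth. This inequality passes to the limit, where it forces the jumps to be minimal. The proof gives almost sure convergence to a compact set of physical solutions, and does not need bounded data. Combined with one martingale, the same inequality gives a short proof of the $t^{2/3}$ scaling limit in the critical case.
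\end{abstract}

\tableofcontents

\section{Introduction}

Consider a cloud of diffusing particles on the half line, with an aggregate growing into it from the origin. Each particle that the aggregate touches is absorbed and moves the front forward. The front may then overtake further particles, so that one collision can set off a cascade.

We study the version of this model introduced by Blore, Flynn and Hambly \cite{BFH}. Let $g\geq0$ be locally integrable on $[0,\infty)$, and let $N>0$. The particles are $W^i_t=W^i_0+B^i_t$, where the $W^i_0$ form a Poisson point process of intensity $Ng$ and the $B^i$ are standard Brownian motions, independent of each other and of the starting points. The barrier starts from $\Lambda^N_{0-}=0$ and obeys
\begin{align}
&\tau_i=\inf\{t\geq0:W^i_t\leq\Lambda^N_t\},\qquad \Lambda^N_t=\frac1N\#\{i:\tau_i\leq t\},\nonumber\\
&N\Delta\Lambda^N_t=\min\Big\{k\in\{0,1,\dots\}:\#\{i:\tau_i\geq t,\ W^i_t\leq\Lambda^N_{t-}+k/N\}\leq k\Big\}.\label{particles}
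\end{align}
The second line says that a cascade stops as early as it can. For $0<a\leq1$ we write $\xi$ for the barrier with $g\equiv a$ and $N=1/a$, so that the particles have unit intensity and each moves the barrier by $a$.

\subsection{The supercooled Stefan problem}

As $N\to\infty$, the particle density $V$ and the barrier $\Lambda$ should satisfy
\[
\partial_tV=\tfrac12\partial_{xx}V\ \text{ for }x>\Lambda_t,\qquad V(t,\Lambda_t)=0,\qquad \dot\Lambda_t=\tfrac12\partial_xV(t,\Lambda_t),\qquad V(0,\cdot)=g.
\]
This is the supercooled Stefan problem. Its free boundary can jump, and the following probabilistic formulation \cite{DNS,BFH} makes sense through the jumps. For a standard Brownian motion $B$, we seek a non-decreasing right-continuous $\Lambda$, with $\Lambda_{0-}=0$, such that
\begin{equation}\label{mv}
X^x_t=x+B_t-\Lambda_t,\qquad \tau^x=\inf\{t\geq0:X^x_t\leq0\},\qquad \Lambda_t=\int_0^\infty\P(\tau^x\leq t)g(x)\,dx.
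\end{equation}
A solution is \emph{physical} if
\begin{equation}\label{phys}
\Delta\Lambda_t=\inf\{x>0:\nu_{t-}([0,x])<x\},\qquad \nu_{t-}(A)=\int_0^\infty\P(X^y_{t-}\in A,\ \tau^y\geq t)g(y)\,dy.
\end{equation}
This is \cite[(2.4)]{BFH}.

\subsection{Main results}

The main theorem of \cite{BFH}, Theorem 3.3 there, says that the particle systems are tight and that all their limits are physical solutions of \eqref{mv}. Our aim is a short proof of it. We state the result, in a slightly stronger form, as Theorem \ref{main}.

The hard part of existing proofs is \eqref{phys}. It concerns the particles just before a jump, and a jump of the limit may come from many small jumps of $\Lambda^N$ at different times. We avoid examining these. Write $\Gamma_N(f)_t$ for the mass which a prescribed barrier $f$ absorbs by time $t$. We observe that
\begin{equation}\label{key}
\Gamma_N(\Lambda^N)=\Lambda^N,\qquad \Gamma_N(\Lambda^N\wedge y)\geq\Lambda^N\wedge y\quad\text{for every }y\geq0.
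\end{equation}
These relations do not mention jumps or left limits, and a law of large numbers carries them to the limit. Taking $y=\Lambda_{t-}+x$ inside a jump of the limit then gives $\nu_{t-}([0,x])\geq x$.

We also prove the two long time results of \cite{BFH}. Let $\Phi$ be the standard normal distribution function, and for $a<1$ let $K_a>0$ solve
\begin{equation}\label{Ka}
a=K_a\sqrt{2\pi}\,e^{K_a^2/2}(1-\Phi(K_a)).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{BFH}}]\label{sub}
Let $a<1$ and $C_a=(1-a)^2/(2a(K_a+1))$. For $0<x\leq t^{1/4}$,
\[
\P\big(|\xi_t/\sqrt t-K_a|>xt^{-1/4}\big)\leq2e^{-C_ax^2}.
\]
In particular $\xi_t/\sqrt t\to K_a$ in probability.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.2 and 5.1]{BFH}}]\label{crit}
Let $a=1$ and $T>0$. As $n\to\infty$, the process $(n^{-2/3}\xi_{nt})_{t\leq T}$ converges in distribution, in the M1 space $\tilde D$ of Section \ref{secgeneral}, to
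\[
R_t=\inf\Big\{x:2\int_0^xB_y^+\,dy>t\Big\}.
\]
\end{theorem}

Theorem \ref{sub} already has an elementary proof, which we follow. Our proof of Theorem \ref{crit} is different from that of \cite{BFH}. It uses \eqref{key} to locate the absorbed particles, and then reads off the time from their first moment.

\subsection{Related literature}

Convergence to physical solutions was first proved, for a neuronal model, by Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT}. Their method was adapted in \cite{NS,LS21,CRS,Baker} and in \cite[Section 9, Appendices A and H]{BFH}. It uses a crossing property to pass hitting times to the limit, proves convergence of the measures of surviving particles, and estimates cascades over short time windows. With infinitely many particles, each step also needs a cut-off and a tail estimate. Our proof uses none of these three steps. The later papers \cite{BH26,BFH26} treat existence through minimal solutions, and fluctuations when $\sup g<1$, respectively.

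Several of our ingredients are known, although we prove them here. Comparison with prescribed barriers is due to Dembo and Tsai \cite[Proposition 2.1]{DT}, and the minimality of the particle barrier is also in \cite{CRS}. The closest statement to \eqref{key} that we know is \cite[Lemma 2.1]{BFH26}, where a similar inequality is a hypothesis on a lower comparison barrier at its jump times. The linear a priori bound is from \cite{BFH}, and formula \eqref{Gamma} is used in \cite{LS20,BFH}. Continuity of the averaged absorption map is \cite[Proposition 2.1]{CRS}. Our law of large numbers is a classical uniformity argument \cite{Rao,BT}. That no solution can jump by less than \eqref{phys} is \cite[Proposition 1.2]{HLS}. What we add is the use of \eqref{key} as a form of the jump rule which is closed under limits.

The limit in Theorem \ref{crit} was discovered in \cite{DT} for a lattice model. Both \cite{DT} and \cite{BFH} identify it by local comparison with linear barriers. First moment identities are a standard way of detecting blow-up, as in \cite[Theorem 1.1]{HLS}. We have not seen one used to obtain the critical limit.

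\subsection{Outline of the paper}

Section \ref{secparticles} proves \eqref{key} and an a priori bound. Section \ref{secgeneral} states the convergence theorem, and Section \ref{secproof} proves it. Sections \ref{secweak} and \ref{seccrit} prove Theorems \ref{sub} and \ref{crit}, and are not needed for the convergence theorem.

\section{The particle system and prescribed barriers}\label{secparticles}

\subsection{Assumptions on the density}

Put $G(x)=\int_0^{x^+}g(y)\,dy$. For the convergence theorem we assume:
\begin{itemize}
\item (A): There are $x^*,\delta>0$ such that $G(y)\leq y-\delta$ for all $y\geq x^*$.
\end{itemize}
Condition (A2) of \cite{BFH} asks that $G(x^*)<x^*$ and $G(y)-G(x^*)\leq y-x^*$ for $y\geq x^*$, so it implies (A). We do not need their condition (A1), that $g$ is bounded. Until Lemma \ref{linear} we only assume that $G(y)\leq y$ for large $y$, which also covers $\xi$.

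By a \emph{barrier} we mean a non-decreasing right-continuous function $f$ of time. Define
\[
\Gamma_N(f)_t=\frac1N\#\{i:W^i_s\leq f_s\text{ for some }s\in[0,t]\},\qquad \Gamma(f)_t=\E\,\Gamma_N(f)_t.
\]
Both are non-decreasing in $f$ and in $t$. The path $x+B$ is absorbed by time $t$ exactly when $x\leq M_t(f):=\max_{0\leq s\leq t}(f_s-B_s)$. Hence
\begin{equation}\label{Gamma}
\Gamma(f)_t=\E\,G(M_t(f)).
\end{equation}
As $G$ is continuous with at most linear growth, $\Gamma(f)$ is finite and right-continuous. Equation \eqref{mv} says that $\Gamma(\Lambda)=\Lambda$.

In particular, only finitely many particles go below a given level in a bounded time. So \eqref{particles} can be solved one collision at a time, and $\Lambda^N$ is a step function with $\Gamma_N(\Lambda^N)=\Lambda^N$ for as long as it is finite. We set $\Lambda^N=\infty$ after an explosion, which Remark \ref{noexplosion} will rule out.

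\subsection{Truncating the barrier}

For $y\geq0$ let $\sigma_y=\inf\{t\geq0:\Lambda^N_t>y\}$.

\begin{lemma}\label{trunc}
If $\sigma_y<\infty$, then $\Gamma_N(\Lambda^N\wedge y)_{\sigma_y}>y$. Consequently $\Gamma_N(\Lambda^N\wedge y)\geq\Lambda^N\wedge y$ at all times.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_y$ and $u=\Lambda^N_{\sigma-}$, so that $u\leq y<\Lambda^N_\sigma$. The integer $k=\lfloor N(y-u)\rfloor$ is less than $N\Delta\Lambda^N_\sigma$. By \eqref{particles}, at least $k+1$ particles have $\tau_i\geq\sigma$ and $W^i_\sigma\leq u+k/N\leq y$. The barrier $\Lambda^N\wedge y$ absorbs these by time $\sigma$, along with the $Nu$ particles having $\tau_i<\sigma$. The absorbed mass is thus at least $u+(k+1)/N>y$. This gives the second claim from time $\sigma$ onwards, and before $\sigma$ the truncation has no effect.
\end{proof}

\begin{corollary}\label{compare}
If $f$ is a barrier and $\Gamma_N(f)\leq f$ on $[0,T]$, then $\Lambda^N\leq f$ on $[0,T]$.
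\end{corollary}

\begin{proof}
Otherwise there is a first time $\sigma\leq T$ with $\Lambda^N_\sigma>f_\sigma$, because $\Lambda^N$ is a step function and $f$ is non-decreasing. Put $y=f_\sigma$. Then $\sigma=\sigma_y$ and $\Lambda^N\wedge y\leq f$ on $[0,\sigma]$. Lemma \ref{trunc} gives $\Gamma_N(f)_\sigma>f_\sigma$, a contradiction.
\end{proof}

\begin{remark}\label{noexplosion}
For constant barriers $z$, the count $N\Gamma_N(z)_T$ is a Poisson process in $z$. By \eqref{Gamma} its mean is continuous and at most $Nz+O(1)$. A unit rate Poisson process $\Pi$ has $\liminf_{u\to\infty}(\Pi(u)-u)=-\infty$. So almost surely $\Gamma_N(z)_T\leq z$ for some $z$, and then $\Lambda^N_T\leq z$.
\end{remark}

\begin{lemma}\label{linear}
Under (A), the barrier $f^*_t=x^*+t/\delta$ satisfies $\Gamma(f^*)\leq f^*-\delta/2$.
\end{lemma}

\begin{proof}
Since $M_t(f^*)\geq x^*$, we have $\Gamma(f^*)_t\leq\E M_t(f^*)-\delta$. Also
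\[
M_t(f^*)=f^*_t-B_t+\max_{s\leq t}\big(B_t-B_s-(t-s)/\delta\big).
\]
By time reversal, the last term is stochastically smaller than $\sup_{u\geq0}(B_u-u/\delta)$, which is exponential with mean $\delta/2$.
\end{proof}

\section{The general convergence result}\label{secgeneral}

Fix $T>0$ and let $N$ run through the positive integers. We use the spaces of \cite{BFH}. Time runs over $[-1,T+1]$. Brownian paths are held constant on $[-1,0]$, and $\Lambda^N$ is set to $0$ on $[-1,0)$ and to $\Lambda^N_T$ on $[T,T+1]$.

Let $\mathcal C$ be the continuous paths with the uniform norm. Let $\tilde D$ be the c\`adl\`ag paths which are left-continuous at $T+1$, with the Skorokhod M1 metric. Let $M(\tilde D)$ be the measures on $\tilde D$ which are finite on uniformly bounded sets, with the vague topology. Thus convergence is tested on bounded continuous functions with bounded support. These spaces are Polish. We use three standard facts about them.
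\begin{itemize}
\item[(F1)] Non-decreasing paths converge in M1 if and only if they converge pointwise on a dense set containing both endpoints \cite[Corollary 12.5.1]{Whitt}.
\item[(F2)] The M1 distance is at most the uniform distance. If $l^n\to l$ in M1 and $w$ is continuous, then $w-l^n\to w-l$ in M1 \cite[Sections 12.3 and 12.7]{Whitt}.
\item[(F3)] Vague convergence need only be checked on test functions which are also Lipschitz \cite[Lemma 4.1]{Kallenberg}.
\end{itemize}
Define the measures
\[
\upsilon^N=\frac1N\sum_i\delta_{W^i},\qquad m=\int_0^\infty\P(x+B\in\cdot\,)g(x)\,dx
\]
on $\mathcal C$, and the measures
\[
\mu^N=\frac1N\sum_i\delta_{W^i-\Lambda^N},\qquad \mu[l]=\int_0^\infty\P(x+B-l\in\cdot\,)g(x)\,dx\quad(l\in\tilde D)
\]
on $\tilde D$. The systems for different $N$ may be placed on one probability space in any way.

\begin{theorem}\label{main}
Suppose that $g$ satisfies (A). There is a deterministic compact set $\mathcal P\subset M(\tilde D)\times\tilde D$ with the following properties.
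\begin{enumerate}
\item Every $(\mu,\Lambda)\in\mathcal P$ is a physical solution up to time $T$. That is, $\mu=\mu[\Lambda]$, equation \eqref{mv} holds on $[0,T]$, and \eqref{phys} holds on $[0,T)$. At time $T$, \eqref{phys} holds with $\leq$ in place of equality.
\item Almost surely, the distance from $(\mu^N,\Lambda^N)$ to $\mathcal P$ tends to zero.
\item The laws of $(\mu^N,\Lambda^N)$ are tight, and every subsequential limit is carried by $\mathcal P$.
\end{enumerate}
\end{theorem}

Parts 1 and 3 contain \cite[Theorem 3.3]{BFH}.

\begin{remark}
As in \cite[Appendix H, Step 3]{BFH}, equality in \eqref{phys} is obtained for $t<T$. The reason is that the barrier is frozen at $T$, which may cut a jump short. A diagonal argument over $T\to\infty$ gives limits on $[0,\infty)$ which are physical at every time.
\end{remark}

\subsection{Sketch of the proof}

We show that $\Gamma_N-\Gamma\to0$ uniformly over bounded barriers. With Lemma \ref{linear}, this confines $\Lambda^N$ to a compact set. It also lets us replace $\Gamma_N$ by $\Gamma$ in \eqref{key}, even though $\Lambda^N$ is random. The rest is deterministic. The resulting relations are closed under limits, and any barrier which satisfies them is a physical solution.

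\section{Proof of the general convergence result}\label{secproof}

\subsection{A uniform law of large numbers}

Let $U_z=\{w\in\mathcal C:\min w\leq z\}$. By \eqref{Gamma}, $m(U_z)<\infty$.

\begin{lemma}\label{lln}
Almost surely, for every $z$, we have $\upsilon^N(\psi)-m(\psi)\to0$ uniformly over $1$-Lipschitz functions $\psi:\mathcal C\to[-1,1]$ which vanish outside $U_z$.
\end{lemma}

\begin{proof}
If $m(A)<\infty$, then $N\upsilon^N(A)$ is Poisson with mean $Nm(A)$ and fourth central moment $O(N^2)$. By Borel--Cantelli, $\upsilon^N(A)\to m(A)$ almost surely. Fix rational $z$ and $\e>0$. By separability, $U_z$ has a countable Borel partition $(A_k)$ into sets of diameter at most $\e$. For every $\psi$ as in the statement,
\[
|\upsilon^N(\psi)-m(\psi)|\leq\sum_k|\upsilon^N(A_k)-m(A_k)|+\e\big(\upsilon^N(U_z)+m(U_z)\big).
\]
The sum tends to zero almost surely by Scheff\'e's lemma. Now let $\e\to0$.
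\end{proof}

\begin{corollary}\label{unif}
Almost surely, for every $z$, we have $\Gamma_N(f)_t-\Gamma(f)_t\to0$ uniformly over $t\leq T$ and barriers $f\leq z$.
\end{corollary}

\begin{proof}
Let $0<\e\leq1$. The function $\psi(w)=\big(\e-(\min_{0\leq s\leq t}(w_s-f_s))^+\big)^+$ is $1$-Lipschitz, takes values in $[0,\e]$ and vanishes outside $U_{z+1}$. It equals $\e$ on paths absorbed by $f$ by time $t$, and it vanishes on paths not absorbed by $f+\e$ by time $t$. Applying Lemma \ref{lln} to this function, and to the one built from $f-\e$, gives
\[
\Gamma(f-\e)_t-o(1)\leq\Gamma_N(f)_t\leq\Gamma(f+\e)_t+o(1)
\]
uniformly in $f$ and $t$. By \eqref{Gamma},
\[
\Gamma(f+\e)_t-\Gamma(f-\e)_t\leq\E\sup_{x\leq M_T(z)}\big(G(x+\e)-G(x-\e)\big),
\]
which tends to zero with $\e$ by dominated convergence.
\end{proof}

\subsection{Identification of the limit}

Let $\mathcal K$ consist of the non-decreasing $l\in\tilde D$ which vanish on $[-1,0)$, are constant on $[T,T+1]$ and are bounded by $f^*_T$. It is compact by Helly's selection theorem and (F1). For $\e\geq0$, let $\mathcal S_\e$ be the set of $l\in\mathcal K$ such that, on $[0,T]$,
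\begin{equation}\label{Seps}
|\Gamma(l)-l|\leq\e,\qquad \Gamma(l\wedge y)\geq l\wedge y-\e\quad\text{for all }y\geq0.
\end{equation}

\begin{lemma}\label{closed}
Each $\mathcal S_\e$ is closed. Moreover, $l\mapsto\mu[l]$ is continuous on $\mathcal K$.
\end{lemma}

\begin{proof}
Let $l^n\to l$ in $\mathcal K$. The set $J$ of times $t\in(0,T]$ with $l^n_t\to l_t$ is dense in $[0,T]$ and contains $T$. Fix $t\in J$, a path of $B$, and $\eta>0$. Choose a partition $0=s_0<s_1<\dots<s_k=t$, with $s_1,\dots,s_k\in J$, on whose intervals $B$ oscillates by at most $\eta$. For every barrier $f$, monotonicity gives
\[
0\leq M_t(f)-\max_{1\leq j\leq k}(f_{s_j}-B_{s_j})\leq\eta.
\]
Hence $M_t(l^n)\to M_t(l)$, and $\Gamma(l^n)_t\to\Gamma(l)_t$ by \eqref{Gamma} and dominated convergence. The same applies to $l^n\wedge y$. So \eqref{Seps} passes to the limit on $J$, and extends to $[0,T]$ by right-continuity.

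Let $\varphi$ be a test function whose support is bounded by $z$. Then $\varphi(w-l)=0$ for all $l\in\mathcal K$ unless $w\in U_z$, because $l_{-1}=0$. By (F2) and dominated convergence, $\int\varphi(w-l^n)\,m(dw)\to\int\varphi(w-l)\,m(dw)$.
\end{proof}

\subsection{Physicality of the limit}

\begin{proposition}\label{physical}
Every $\Lambda\in\mathcal S_0$ solves \eqref{mv} on $[0,T]$. It satisfies \eqref{phys} on $[0,T)$, and satisfies it with $\leq$ at $T$.
\end{proposition}

\begin{proof}
Let $\tau(w)=\inf\{t\geq0:w_t\leq\Lambda_t\}$. The equation $\Gamma(\Lambda)=\Lambda$ is \eqref{mv}, and it gives $m(\tau\leq t)=\Lambda_t$ and $m(\tau<t)=\Lambda_{t-}$. Note also that $\nu_{t-}([0,x])=m(\tau\geq t,\ w_t\leq\Lambda_{t-}+x)$.

\underline{Upper bound.} Let $t\leq T$ and $0\leq x\leq\Delta\Lambda_t$, and put $y=\Lambda_{t-}+x$. The barrier $\Lambda\wedge y$ equals $\Lambda$ before time $t$ and equals $y$ at time $t$. By \eqref{Seps},
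\[
\Lambda_{t-}+x\leq\Gamma(\Lambda\wedge y)_t=\Lambda_{t-}+\nu_{t-}([0,x]).
\]
So $\nu_{t-}([0,x])\geq x$ for all such $x$, which is \eqref{phys} with $\leq$.

\underline{Lower bound.} Suppose that the inequality is strict at some $t<T$. Then for some $b>0$ we have $\nu_{t-}([0,\Delta\Lambda_t+x])\geq\Delta\Lambda_t+x$ for $0\leq x\leq b$. Subtracting $\nu_{t-}([0,\Delta\Lambda_t])=m(\tau=t)=\Delta\Lambda_t$ gives
\[
m(\tau>t,\ w_t\leq\Lambda_t+x)\geq x^+\wedge b\qquad\text{for all real }x.
\]
By right-continuity we can choose $0<h\leq T-t$ with $d:=\Lambda_{t+h}-\Lambda_t<b/2$. The Markov property and the symmetry of $B_h$ now give
\begin{align*}
d=m(t<\tau\leq t+h)&\geq m(\tau>t,\ w_{t+h}\leq\Lambda_t+d)\geq\E\big[(d+B_h)^+\wedge b\big]\\
&=d+\E(B_h-d)^+-\E\big(B_h-(b-d)\big)^+.
\end{align*}
The last expression exceeds $d$ because $d<b-d$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
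Take $\mathcal P=\{(\mu[\Lambda],\Lambda):\Lambda\in\mathcal S_0\}$. It is compact by Lemma \ref{closed}, and part 1 is Proposition \ref{physical}.

For part 2, fix an outcome for which the conclusions of Lemma \ref{lln} and Corollary \ref{unif} hold. By Lemma \ref{linear}, for large $N$ we have $\Gamma_N(f^*)\leq f^*$ on $[0,T]$, and so $\Lambda^N\in\mathcal K$ by Corollary \ref{compare}. Corollary \ref{unif} applies to all the barriers $\Lambda^N\wedge y$ at once. With \eqref{key}, it shows that for each $\e>0$ we have $\Lambda^N\in\mathcal S_\e$ for large $N$. Thus every subsequence has a further subsequence along which $\Lambda^N\to\Lambda\in\bigcap_{\e>0}\mathcal S_\e=\mathcal S_0$.

Let $\varphi$ be a Lipschitz test function with support bounded by $z$. By (F2), the functions $w\mapsto\varphi(w-\Lambda^N)$ are uniformly bounded and uniformly Lipschitz, and they vanish outside $U_z$. Lemma \ref{lln} gives $\mu^N(\varphi)-\mu[\Lambda^N](\varphi)\to0$. By Lemma \ref{closed} and (F3), $\mu^N\to\mu[\Lambda]$ along the same subsequence. This proves part 2.

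Part 3 is a general consequence of part 2. Given $\e>0$, there are $\eta_N\to0$ such that $(\mu^N,\Lambda^N)$ is within $\eta_N$ of $\mathcal P$ with probability at least $1-\e$. Since the space is Polish, it lies with probability at least $1-2\e$ in a compact set $E_N$ within $\eta_N$ of $\mathcal P$. The set $\mathcal P\cup\bigcup_NE_N$ is compact, which proves tightness. By the Portmanteau theorem, every limit law is carried by $\mathcal P$.
\end{proof}

\section{Weak feedback}\label{secweak}

The comparison argument below is that of \cite[Section 4.1]{BFH}. We identify the similarity solution by optional stopping, so that no existence or uniqueness theory is needed. We use Bernstein's inequality in its maximal form. For a unit rate Poisson process $\Pi$ and either sign,
\begin{equation}\label{bern}
\P\Big(\sup_{u\leq U}\pm(\Pi(u)-u)\geq v\Big)\leq\exp\Big(-\frac{v^2}{2(U+v)}\Big).
\end{equation}

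\begin{proof}[Proof of Theorem \ref{sub}]
Let $f_s=K_a\sqrt s$, and let $\tau^x$ be the time at which $x+B$ hits $f$. By scaling, $\int_0^\infty\P(\tau^x\leq s)\,dx=\E M_s(f)=c\sqrt s$ for a constant $c$. The martingale $e^{-x-B_s-s/2}$ is bounded up to the finite time $\tau^x$, so $e^{-x}=\E\exp(-K_a\sqrt{\tau^x}-\tau^x/2)$. Integrating over $x$ and using \eqref{Ka},
\[
1=c\int_0^\infty e^{-K_au-u^2/2}\,du=ca/K_a.
\]
Hence $\E M_s(f)=f_s/a$.

Put $\e=xt^{1/4}$ and $v=(1-a)\e/a$. The process $\Gamma_N(f\pm\e)_s$ has the law of $a\Pi(u^\pm_s)$, where $u^\pm_s=\E(M_s(f)\pm\e)^+$. Here
\[
f_s/a-\e\leq u^-_s\leq u^+_s=f_s/a+\e.
\]
Apply \eqref{bern} with $U=u^+_t$, noting that $U+v\leq(K_a+1)\sqrt t/a$. With probability at least $1-2e^{-C_ax^2}$,
\[
\Gamma_N(f+\e)\leq f+\e\quad\text{and}\quad\Gamma_N(f-\e)>f-\e\qquad\text{on }[0,t].
\]
The first inequality gives $\xi\leq f+\e$ on $[0,t]$ by Corollary \ref{compare}. Suppose that $s\leq t$ is the first time with $\xi_s\leq f_s-\e$. As $f$ is continuous and $\xi$ is non-decreasing, $\xi\geq f-\e$ on $[0,s]$. Then $\xi_s=\Gamma_N(\xi)_s\geq\Gamma_N(f-\e)_s>f_s-\e$, a contradiction. So $|\xi_t-f_t|\leq\e$.
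\end{proof}

\section{The critical case}\label{seccrit}

Now $N=1$ and $g\equiv1$. We count the particles below $y$, first ignoring absorption and then stopping each particle where it is absorbed:
\[
F_t(y)=\#\{i:W^i_t\leq y\},\qquad S_t(y)=\#\{i:W^i_{t\wedge\tau_i}\leq y\}.
\]
We also put
\[
D(y)=y^+-F_0(y),\qquad I(x)=2\int_0^xD(y)^+dy,\qquad h_t(y)=\E(y+B_t)^+-y^+.
\]
Since $h_t(y)=\E(B_t-|y|)^+$, we have $h_t\geq0$ and $\int_{\mathbb R}h_t(y)\,dy=t/2$.

For a large time horizon $n$, let $r=n^{1/2}\log n$ and $L=n^{2/3}\log n$. We write $\tO(u)$ for a quantity of absolute value at most $Cu(\log n)^C$, with $C$ an absolute constant.

\begin{proposition}\label{clock}
With probability tending to one as $n\to\infty$, for all $t\leq n$ and all $x\in[\xi_{t-},\xi_t]$ with $x\leq L$,
\[
I(x)=t+\tO(n^{11/12}).
\]
\end{proposition}

The idea is that $S_t-F_0$ is close to $D^+$ behind the barrier, while $F_t-F_0$ is close to $h_t$. The integrals of these two functions must nearly agree, because their difference is a martingale.

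\subsection{Locating the particles}

\begin{lemma}\label{free}
With probability tending to one, the following hold for all $t\leq n$ and $u,y\in[-2L,2L]$.
\begin{enumerate}
\item[(a)] Every particle which goes below $2L$ by time $n$ oscillates by at most $r$ on $[0,n]$.
\item[(b)] $D(y)-D(u)=\tO(1+|y-u|^{1/2})$.
\item[(c)] $F_t(y)=F_0(y)+h_t(y)+\tO(n^{1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gaussian tails and a first moment bound show that, with probability tending to one, no particle started above $n$ reaches $n/2$ by time $n$. They also show that each remaining particle oscillates by at most $r$ on $[0,n]$, and by at most $\log n$ on each interval $[k,k+1]$ with $k\leq n$ an integer. This gives (a).

Next take integers $t\leq n$ and $u,y\in[-3L,3L]$. The number of starting points between $u$ and $y$ is Poisson, and we apply \eqref{bern} with $v=(1+|y-u|^{1/2})\log^2n$. The difference $F_t(y)-F_0(y)$ has mean $h_t(y)$, and equals
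\[
\#\{i:W^i_t\leq y<W^i_0\}-\#\{i:W^i_0\leq y<W^i_t\}.
\]
Both counts are Poisson with mean at most $\sqrt n$, and we apply \eqref{bern} with $v=n^{1/4}\log n$. Each failure probability is $O(e^{-(\log n)^2/4})$, so a union bound gives (b) and (c) at integer points.

Monotonicity of $F_0$ extends (b) to real points. For (c), use also $F_k(y-\log n)\leq F_t(y)\leq F_k(y+\log n)$ with $k=\lfloor t\rfloor$. The error introduced is $\tO(1)$, by (b) and because $h_t$ is $1$-Lipschitz with $|h_t-h_k|\leq1$.
\end{proof}

From now on we work on the event of Lemma \ref{free}.

\begin{lemma}\label{stopped}
If $s\leq n$ and $\xi_{s-}\leq y\leq2L$, then
\[
-\tO(n^{1/4})\leq S_s(y)-F_0(y)\leq D(y)^++\tO(n^{1/4}).
\]
\end{lemma}

\begin{proof}
Put $u=\xi_{s-}$. Exactly $u$ particles are absorbed before time $s$, and they are stopped in $[0,u]$. All others lie in $[u,\infty)$ at time $s$. Therefore
\[
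F_s(y)\leq S_s(y)\leq u+F_s(y)-F_s(u-1).
\]
The lower bound follows from (c). For the upper bound, suppose first that $y\leq u+r$. By (c), $F_s(y)=\E(y+B_s)^+-D(y)+\tO(n^{1/4})$, and the first term is $1$-Lipschitz in $y$. With (b), this gives $S_s(y)\leq y+\tO(n^{1/4})=F_0(y)+D(y)+\tO(n^{1/4})$.

If instead $y>u+r$, then by (a) the absorbed particles are still below $y$ at time $s$. Hence $S_s(y)=F_s(y)$, and we conclude by (c), as $h_s(y)\leq h_n(r)\leq1$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Proposition \ref{clock}]
Fix $t$ and $x$ as in the statement. Let $0\leq y<x$, so that $\sigma_y\leq t$. Particles which survive past $\sigma_y$ stay above $y$ until they are stopped. Thus, by Lemma \ref{trunc},
\[
S_t(y)=S_{\sigma_y}(y)=\Gamma_1(\xi\wedge y)_{\sigma_y}>y.
\]
Together with Lemma \ref{stopped} at $s=\sigma_y$, this gives $S_t(y)-F_0(y)=D(y)^++\tO(n^{1/4})$. For $x\leq y\leq x+r$, Lemma \ref{stopped} at $s=t$ and (b) give $S_t(y)-F_0(y)=\tO(n^{1/3})$. For $y<0$ both counts vanish. Integrating these estimates, and also (c), we obtain
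\begin{equation}\label{two}
\int_{-r}^{x+r}(S_t-F_0)\,dy=\frac{I(x)}2+\tO(n^{11/12}),\qquad \int_{-r}^{x+r}(F_t-F_0)\,dy=\frac t2+\tO(n^{11/12}).
\end{equation}

Only particles with $\tau_i<t$ contribute to $S_t-F_t$. They are stopped in $[0,x]$, and by (a) they lie in $[-r,x+r]$ at time $t$. So the difference of the two integrals is exactly
\[
Q_t:=\sum_i\big(W^i_t-W^i_{t\wedge\tau_i}\big)=\sum_i\int_0^t\mathbf 1_{\{\tau_i<s\}}\,dB^i_s.
\]
The summands are orthogonal martingales with total quadratic variation $\int_0^t\xi_s\,ds$, which is at most $nL$ up to time $\rho=\sigma_L\wedge n$. By Doob's inequality, $\E\sup_{t\leq\rho}Q_t^2\leq4nL$. So with probability tending to one, $\sup_{t\leq\rho}|Q_t|\leq n^{5/6}\log n$. Our $t$ satisfies $t\leq\rho$, since $\xi_{t-}\leq L$. The result follows from \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Put $R^n_t=n^{-2/3}\xi_{nt}$ and $I_n(x)=n^{-1}I(n^{2/3}x)$. By Donsker's theorem, $y\mapsto n^{-1/3}D(n^{2/3}y)$ converges in distribution to $B$. Hence $I_n$ converges in distribution, locally uniformly, to $I_\infty(x)=2\int_0^xB^+_y\,dy$. Now $I_\infty(x)$ has the law of $x^{3/2}I_\infty(1)$, and $I_\infty(1)>0$ almost surely. So $R$ is finite, and for each $t>0$ we have $\P(I_\infty(x)=t)=0$ for all but countably many $x$.

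Fix $t\in(0,T]$ and such an $x>0$, and use Proposition \ref{clock} with horizon $nT$. If $R^n_t\leq x$, we apply it at the point $(nt,\xi_{nt})$ to get $I_n(x)\geq t-o(1)$. If $R^n_t>x$, we apply it at $(\sigma_y,y)$, with $y=n^{2/3}x$, to get $I_n(x)\leq t+o(1)$. Therefore the events $\{R^n_t\leq x\}$ and $\{I_n(x)>t\}$ agree with probability tending to one. The events $\{R_t\leq x\}$ and $\{I_\infty(x)>t\}$ agree almost surely. It follows that the finite dimensional distributions of $R^n$ on $(0,T]$ converge to those of $R$.

Extend $R^n$ and $R$ to $[-1,T+1]$ in the same way as $\Lambda^N$. The paths are non-decreasing and $R^n_T$ is tight, so $R^n$ is tight in $\tilde D$ by Helly's theorem and (F1). Any limit has the finite dimensional distributions of $R$ on a dense set of times containing $T$, and so has the law of $R$.
\end{proof}

\end{document}
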